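\documentclass[11pt, journal, onecolumn, a4paper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A Short Proof of the Feedback Coding Bound\\ for the Z-channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Z-channel with noiseless feedback and an adversary who may corrupt a fraction $\tau$ of the transmissions. Deppe, Lebedev, Maringer and Polyanskii proved that the rate $(1+\tau)-(1+\tau)\log(1+\tau)+\tau\log\tau$ is achievable. We give a short proof of their theorem. The sender stores one number in $[0,1]$ and updates it by one of two convex piecewise linear maps. The analysis consists of a single inequality for the distance between two such numbers. By a separate argument, we also show that this rate is optimal, as those authors conjectured.
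\end{abstract}

\section{Introduction}
The Z-channel models binary communication in which errors have only one direction: a transmitted $1$ may arrive as $0$, but a transmitted $0$ always arrives intact. We work in the combinatorial setting with noiseless feedback. An adversary may corrupt $t$ out of $n$ transmissions, the sender sees each output before choosing the next input, and the receiver must always decode correctly. The best asymptotic rate for $t=\lceil\tau n\rceil$ is denoted by $R(\tau)$.

In the language of search, this is the half-lie game of Rivest et al.~\cite{rivest}, in which an unknown element is to be found by yes-no questions and only one of the two answers can be a lie. For fixed $t$, the largest possible number of messages is asymptotically $2^{n+t}t!/n^t$, see~\cite{cicalese,dumitriu,spencer}.

For a linear number of errors, Deppe, Lebedev and Maringer~\cite{dlm} used the rubber method to obtain a positive rate for $\tau<1/2$. The closest work to ours is that of Deppe, Lebedev, Maringer and Polyanskii~\cite{dlmp}. Their main result, restated as Theorem~\ref{th::lower} below, gives a positive rate for every $\tau<1$. Their encoder repeatedly partitions the messages by means of constant-weight subblocks and then switches to one of two terminal algorithms. It is analyzed by an induction involving a minimum over all distributions of the errors among the subblocks, followed by entropy estimates and limits in several parameters. We know of no other proof of the theorem.

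Our encoder belongs to a different, classical family. Representing a message by a point of the unit interval goes back to Horstein~\cite{horstein}, and related strategies for the binary symmetric channel were studied by Schalkwijk~\cite{schalkwijk} and Zigangirov~\cite{zigangirov}. The recursion we use is the posterior matching scheme of Shayevitz and Feder~\cite{sf11}, designed for random noise, specialized to a Z-channel and a particular input distribution. For Horstein's scheme, the fact that the posterior density at the message point depends only on the number of errors was applied to individual noise sequences in~\cite{sf09}.

\subsection{Our contribution}
We observe that, for the Z-channel, both update maps of this scheme are \emph{convex}. Hence the slope at the transmitted point, which is determined by the number of errors, controls the distance to every competing point on its right. This proves the main theorem of~\cite{dlmp} in a few lines, with no subblocks, terminal phase or binomial estimates. Independently, we prove the matching upper bound conjectured in~\cite{dlmp}. None of our proofs relies on a cited result.

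\subsection{Outline}
Section~\ref{sec::prelim} fixes the notation. The entire proof of Theorem~\ref{th::lower} is in Sections~\ref{sec::strategy} and~\ref{sec::analysis}. The rest is supplementary: Section~\ref{sec::complexity} gives an efficient decoder, Section~\ref{sec::upper} contains the upper bound, and Section~\ref{sec::conclusion} closes with a question.

\section{Preliminaries}\label{sec::prelim}
Logarithms are binary, $0\log 0=0$, and $y^i=(y_1,\dots,y_i)$. An \textit{encoding strategy} of blocklength $n$ for a message set $\mathcal{M}$ consists of functions $c_i:\mathcal{M}\times\{0,1\}^{i-1}\to\{0,1\}$, $1\le i\le n$. Here $c_i(m,y^{i-1})$ is the $i$th symbol sent when the message is $m$ and $y^{i-1}$ has been received. The set $\mathcal{Y}_t^n(m)$ of possible outputs consists of those $y^n\in\{0,1\}^n$ for which $y_i\le c_i(m,y^{i-1})$ for all $i$, with strict inequality (an \textit{error}) for at most $t$ indices.

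\begin{definition}
A strategy is \textit{successful} if the sets $\mathcal{Y}_t^n(m)$, $m\in\mathcal{M}$, are pairwise disjoint. We write $M(n,t)$ for the largest size of a message set that admits a successful strategy.
\end{definition}

\begin{definition}
The \textit{maximum asymptotic rate} at error fraction $\tau\in[0,1]$ is
$$
R(\tau):=\limsup_{n\to\infty}\frac{\log M(n,\lceil\tau n\rceil)}{n}.
$$
\end{definition}

Clearly, $1\le M(n,t)\le M(n,0)=2^n$.

\section{Lower Bound on $R(\tau)$}\label{sec::lower}
This section is devoted to the following statement, which is Theorem~1 of~\cite{dlmp}.

\begin{theorem}\label{th::lower}
Every $\tau\in[0,1]$ satisfies
$$
R(\tau)\ge\underline{R}(\tau):=(1+\tau)-(1+\tau)\log(1+\tau)+\tau\log\tau .
$$
\end{theorem}

\subsection{Encoding strategy}\label{sec::strategy}
Fix $0<\tau<1$ and put $p:=(1+\tau)/2$ and $\lambda:=\tau/p$, so that $0<\lambda<1$. For real $x$, define
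$$
f_1(x):=\frac{x}{p},\qquad f_0(x):=\frac{\max\{\lambda x,\ x+p-1\}}{p}.
$$

\textbf{Algorithm:} The messages are $0,1,\dots,N$, where $N\ge1$. To transmit $m$, start in the state $x_0:=m/N$. In step $i=1,\dots,n$, send $1$ if $x_{i-1}\le p$ and $0$ otherwise, observe the output $y_i$, and set $x_i:=f_{y_i}(x_{i-1})$.
\medskip

Both terms of the maximum equal $\tau$ at $x=p$. Thus the first term attains the maximum for $x\le p$ and the second for $x>p$, and every step is of one of three kinds:
$$
\begin{array}{c|c|c|c|c}
\text{state} & \text{sent} & \text{received} & \text{new state} & \text{slope}\\ \hline
0\le x\le p & 1 & 1 & x/p & 1/p\\
0\le x\le p & 1 & 0\ \text{(error)} & \lambda x/p & \lambda/p\\
p<x\le 1 & 0 & 0 & (x+p-1)/p & 1/p
\end{array}
$$
In each case the new state is again in $[0,1]$.

\subsection{Analysis of the algorithm}\label{sec::analysis}
\begin{lemma}\label{lem::finite}
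The strategy is successful against $t$ errors whenever $N<\lambda^tp^{-n}$. Consequently,
$$
M(n,t)\ge\lambda^tp^{-n}\qquad\text{for all } n\ge1,\ t\ge0.
$$
\end{lemma}

\begin{proof}
Suppose that $y^n\in\mathcal{Y}_t^n(m)\cap\mathcal{Y}_t^n(m')$ with $m<m'$, and let $x_i,x_i'\in[0,1]$ be the states of $m,m'$ along this output. Let $\ell_i$ be the affine function from the table that is applied to the state of $m$ in step $i$, and let $s_i>0$ be its slope. By the definition of $f_0$ and $f_1$, we have $f_{y_i}\ge\ell_i$ everywhere. Therefore
\begin{equation}\label{eq::gap}
x_i'-x_i=f_{y_i}(x_{i-1}')-\ell_i(x_{i-1})\ge s_i\,(x_{i-1}'-x_{i-1}).
\end{equation}
At most $t$ of the slopes equal $\lambda/p$, and the others equal $1/p$. Hence
\begin{equation}\label{eq::product}
1\ge x_n'-x_n\ge\lambda^tp^{-n}\,(x_0'-x_0).
\end{equation}
Since $x_0'-x_0\ge1/N$, this contradicts $N<\lambda^tp^{-n}$.

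The second claim is trivial if $\lambda^tp^{-n}\le1$. Otherwise, take $N+1=\lceil\lambda^tp^{-n}\rceil$ messages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::lower}]
At the endpoints, $R(0)=1=\underline{R}(0)$ and $R(1)\ge0=\underline{R}(1)$. For $0<\tau<1$, Lemma~\ref{lem::finite} with $t=\lceil\tau n\rceil$ gives
\[
R(\tau)\ge\tau\log\lambda-\log p=\tau\log\tau-(1+\tau)\log\frac{1+\tau}{2}=\underline{R}(\tau).\qedhere
\]
\end{proof}

\begin{remark}
The choice $\tau=t/n$ in Lemma~\ref{lem::finite} yields $M(n,t)\ge2^{n\underline{R}(t/n)}$ for all $0<t<n$. So the bound holds at every blocklength, with no lower-order loss.
\end{remark}

\subsection{Complexity of encoding and decoding}\label{sec::complexity}
The strategy is also efficient. As in~\cite{dlmp}, where arithmetic on message indices has unit cost, we count arithmetic operations rather than bit operations.

\begin{theorem}\label{th::complexity}
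If $N<\lambda^tp^{-n}$, then encoding and decoding each take $\mathcal{O}(n)$ arithmetic operations.
\end{theorem}

\begin{proof}
This is clear for the encoder. The decoder runs the recursion backwards, as in~\cite{sf11}. Both maps are increasing bijections of $\mathbb{R}$, with
$$
f_1^{-1}(z)=pz,\qquad f_0^{-1}(z)=\min\{pz/\lambda,\ pz+1-p\}.
$$
Put $x_n':=1$ and compute $x_{i-1}':=f_{y_i}^{-1}(x_i')$ for $i=n,\dots,1$. Let $x_i$ be the states of the transmitted message $m$. From $x_n\le x_n'$ we get $x_0\le x_0'$, and \eqref{eq::gap} and \eqref{eq::product} hold as before. Thus $0\le x_0'-m/N<1/N$, that is, $m=\lfloor Nx_0'\rfloor$.
\end{proof}

\section{Upper Bound on $R(\tau)$}\label{sec::upper}
We now show that Theorem~\ref{th::lower} cannot be improved. The adversary always chooses the output that leaves the larger total weight of messages. This is the idea of Berlekamp's volume bound~\cite{berlekamp}, used with the exponential weights familiar from noisy search, see e.g.~\cite{dereniowski}. We readjust the base of the weights after every $\delta$ transmissions.

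\begin{theorem}\label{th::upper}
Every $\tau\in[0,1]$ satisfies $R(\tau)\le\underline{R}(\tau)$.
\end{theorem}

\begin{lemma}\label{lem::recursion}
For integers $1\le\delta\le t<n$ and any real $0<\lambda<1$,
$$
M(n,t)\le(2-\lambda)^\delta\sum_{e=0}^{\delta}\lambda^e\,M(n-\delta,t-e).
$$
\end{lemma}

\begin{proof}
Take a successful strategy for $M(n,t)$ messages. Given a prefix $y^i$, assign weight $\lambda^e$ to each message that produces $y^i$ with exactly $e$ errors, and weight $0$ to each message that cannot produce $y^i$. Let $U$ and $V$ be the total weights of the messages whose next symbol is $0$ and $1$, respectively. The output $0$ leaves total weight $W_0=U+\lambda V$, and the output $1$ leaves $W_1=V$. Since $W_0+(1-\lambda)W_1=U+V$, one of $W_0,W_1$ is at least $(U+V)/(2-\lambda)$.

Hence some prefix $y^\delta$ has total weight at least $(2-\lambda)^{-\delta}M(n,t)$. At most $M(n-\delta,t-e)$ messages produce this prefix with exactly $e$ errors, because the rest of the strategy is successful for them against $t-e$ errors. Summing their weights over $e$ proves the lemma.
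\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::upper}]
Fix an integer $\delta\ge2$. Put $C:=16(\delta+1)$ and $B(n,t):=2^{n+t}/\binom{n+t}{t}\ge1$. We show by induction on $n$ that
\begin{equation}\label{eq::upper}
M(n,t)\le n^{\delta^2}C^{n/\delta}B(n,t)\qquad\text{for all } n\ge1,\ t\ge0.
\end{equation}
If $t\ge n$, then every message can produce the all-zero output, so $M(n,t)=1$. If $t<\delta^2$, then $\binom{n+t}{t}\le(n+1)^t\le(2n)^t$ gives $M(n,t)\le2^n\le n^tB(n,t)$. In both cases \eqref{eq::upper} holds.

Now let $\delta^2\le t<n$, and choose $\lambda:=2t/(n+t)$, so that $2-\lambda=2n/(n+t)$. For $0\le e\le\delta$,
\begin{align*}
\frac{B(n,t)}{B(n-\delta,t-e)}
&=2^{\delta+e}\,\frac{n!}{(n-\delta)!}\,\frac{t!}{(t-e)!}\,\frac{(n+t-\delta-e)!}{(n+t)!}
\ge\left(\frac{2(n-\delta)}{n+t}\right)^{\delta}\left(\frac{2(t-\delta)}{n+t}\right)^{e}\\
&\overset{(a)}{\ge}\left(1-\frac1\delta\right)^{2\delta}(2-\lambda)^\delta\lambda^e
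\overset{(b)}{\ge}\frac{(2-\lambda)^\delta\lambda^e}{16},
\end{align*}
where $(a)$ uses $n,t\ge\delta^2$ and $(b)$ uses $\delta\ge2$. Lemma~\ref{lem::recursion} and the induction hypothesis now give
$$
M(n,t)\le n^{\delta^2}C^{n/\delta-1}\sum_{e=0}^{\delta}(2-\lambda)^\delta\lambda^eB(n-\delta,t-e)
\le n^{\delta^2}C^{n/\delta-1}\cdot16(\delta+1)B(n,t),
$$
which is \eqref{eq::upper}.

By Stirling's formula, $\frac1n\log B(n,\lceil\tau n\rceil)\to\underline{R}(\tau)$. Thus $R(\tau)\le\underline{R}(\tau)+\delta^{-1}\log(16(\delta+1))$, and it remains to let $\delta\to\infty$.
\end{proof}

\section{Conclusion}\label{sec::conclusion}
We derived the lower bound of~\cite{dlmp} from the convexity of two piecewise linear maps, and we showed by a weight argument that $R(\tau)=\underline{R}(\tau)$ for all $\tau$. For $0<t<n$, Lemma~\ref{lem::finite} and inequality~\eqref{eq::upper} with $\delta=\lceil n^{1/3}\rceil$ place the difference $\log M(n,t)-n\underline{R}(t/n)$ between $0$ and $\mathcal{O}(n^{2/3}\log n)$. We leave open its true order of growth when $t$ is proportional to $n$.

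\end{document}
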